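\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\def\k{\Bbbk}
\def\D{\Delta}
\def\e{\varepsilon}
\def\id{\operatorname{id}}
\def\gr{\operatorname{gr}}
\def\Ext{\operatorname{Ext}}
\def\Spec{\operatorname{Spec}}
\def\Tr{\operatorname{Tr}}
\def\co{\operatorname{co}}
\def\la{\triangleright}
\def\ra{\triangleleft}
\def\OO{\mathcal{O}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\begin{document}
\title{A structure theorem for prime Hopf algebras of GK-dimension one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be a prime affine Hopf algebra of GK-dimension one over an algebraically closed field of characteristic $0$. Assume that $H$ has a Hopf ideal $J$ such that $H/J$ is semisimple and $\bigcap_r J^r=0$. We prove that 1) $H$ is a finite module over a commutative Hopf subalgebra, namely the coordinate algebra of $\mathbb G_a\rtimes\mu_s$, $\mathbb G_m$ or $O_2$, and 2) $H$ is an extension of a finite-dimensional Hopf algebra by a normal coideal subalgebra isomorphic to $\k[x]$ or $\k[x^{\pm1}]$. This is a form of a conjecture of G.~Liu. The hypothesis holds for all regular $H$, for all $H$ in Liu's classification, for all graded $H$ with semisimple degree zero part, and whenever the simple modules in the principal block are $1$-dimensional.
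\end{abstract}
\maketitle

\section{Introduction}

We work over an algebraically closed field $\k$ of characteristic $0$. Unadorned tensor products are over $\k$. The letter $H$ always stands for a prime affine Hopf algebra of GK-dimension one.

\subsection{Motivation.}
The prime regular Hopf algebras of GK-dimension one were classified by Wu, Liu and Ding \cite{WLD}, following Lu, Wu and Zhang \cite{LWZ} and Brown and Zhang \cite{BZ}. Liu \cite{Liu} replaced regularity by two weaker conditions: (Hyp1) $H$ has a character whose order is the PI-degree of $H$; (Hyp2) the fixed rings of the winding automorphisms of this character are domains. Under these conditions he obtained a complete list. He also showed that both conditions can fail, and he conjectured \cite[Conjecture 7.19]{Liu} that every $H$ fits into an exact sequence of Hopf algebras
\begin{equation}\label{eq1.1}
\k\longrightarrow A\longrightarrow H\longrightarrow\overline H\longrightarrow\k,
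\qquad A=\k[x]\ \text{ or }\ \k[x^{\pm1}],\quad \dim\overline H<\infty .
\end{equation}
In the language of Brown and Couto \cite{BC}, $H$ would be commutative-by-finite. The survey \cite{BZ2} poses the problem of understanding $H$ without (Hyp1) and (Hyp2).

In these papers the algebraic group inside $H$ is read off from a classification, one family at a time. The same is true of the related results on pre-Nichols algebras of diagonal type \cite{AS,ACS}. Our aim is to construct the group directly from the centre of $H$, without any classification.

\subsection{Setting.}
We use one hypothesis.
\begin{itemize}
\item[\textsf{(Hyp):}] \textsf{$H$ has a Hopf ideal $J$ such that $H/J$ is finite-dimensional and semisimple, and $\bigcap_{r\geq 1}J^r=0$.}
\end{itemize}
It puts no condition on the PI-degree. The coinvariants of $H/J$ may be noncommutative and may have zero divisors, and $H/J$ may be any semisimple Hopf algebra. Liu's two conditions imply (Hyp). It also holds for the prime algebras $\Lambda(n)$ with which he showed that those conditions can fail, and for every prime affine bosonization of GK-dimension one of a connected graded braided Hopf algebra by a semisimple Hopf algebra (Proposition \ref{p6.4}).

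The main result, Theorem \ref{t6.1}, says that under (Hyp) the algebra $H$ is a finite module over a commutative Hopf subalgebra of one of three explicit types. It also gives the sequence \eqref{eq1.1}, in which $A$ is a normal left coideal subalgebra.

This is less than the conjecture as stated, in two respects. We assume (Hyp). Also, the commutative Hopf subalgebra is not asserted to be normal, and the normal subalgebra $A$ is not asserted to be a Hopf subalgebra. Corollary \ref{c6.2} gives a condition under which $A$ has both properties.

\subsection{Strategy and organization.}
For suitable central elements $z$ we take the leading $J$-adic term of $\D(z)-z\otimes1$. These terms determine a Yetter--Drinfeld module $E$ of primitive elements in the diagram of $\gr H$. Primeness, together with a trace argument, forces $\dim E=1$. The group-like element attached to $E$ then lifts to the completion of $H$. With it we build an Ore extension inside the finite dual of $H$. By primeness again this Ore extension separates the elements of $H$, and a two-dimensional representation of it produces the algebraic group.

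Several steps adapt known arguments. Lemma \ref{l2.2} is a variant of Etingof's integrality theorem \cite{Et}. The colinearity of the trace in Lemma \ref{l3.1} is the device of Linchenko \cite{Li}. The splitting argument in Proposition \ref{p3.3} is the one used by Wu and Zhang \cite{WZ} for involutory PI Hopf algebras. The computation in Lemma \ref{l4.1} is familiar from the theory of Nichols algebras \cite{Ro,AAH}.

Section 2 fixes notation and shows that most of the centre is coinvariant. Section 3 proves that $\dim E=1$. The group-like element is lifted in Section 4, and the Ore extension is constructed in Section 5. The last section contains the main result, its consequences and a discussion of (Hyp).

\section{Preliminaries}

We refer to \cite{Mo} for Hopf algebras. We write $\D(h)=h_1\otimes h_2$, and denote the counit by $\e$ and the antipode by $S$.

\subsection{Ring theory and adjoint actions.}\label{ss2.1}

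\noindent$\bullet$ \emph{The centre.} By \cite{SW}, $H$ is a finite module over its centre $Z$, which is an affine domain of Krull dimension one. Let $K$ be the fraction field of $Z$. Then $Q:=H\otimes_ZK$ is a central simple $K$-algebra containing $H$. So a nonzero ideal of $H$ generates $Q$ as a left ideal, meets $Z$, and has finite codimension in $H$. The antipode is bijective \cite[Corollary 1]{Sk}.

\noindent$\bullet$ \emph{Adjoint actions.} Put $h\la y=h_1yS(h_2)$ and $y\ra h=S(h_1)yh_2$. Then
\begin{equation}\label{eq2.1}
hy=(h_1\la y)h_2,\qquad yh=h_1(y\ra h_2)=h_2\,(S^{-1}(h_1)\la y).
\end{equation}

\noindent$\bullet$ \emph{Winding automorphisms.} For a character $\chi$ put $\Xi^l(h)=\chi(h_1)h_2$ and $\Xi^r(h)=h_1\chi(h_2)$. These are commuting algebra automorphisms, and
\begin{equation}\label{eq2.2}
\D\Xi^l=(\Xi^l\otimes\id)\D,\quad \D\Xi^r=(\id\otimes\Xi^r)\D,\quad (\Xi^r\otimes\id)\D=(\id\otimes\Xi^l)\D .
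\end{equation}
Hence $\tau:=\Xi^r(\Xi^l)^{-1}$ is a Hopf algebra automorphism.

We often use that, in characteristic $0$, a unipotent element of finite order equals $1$.

\subsection{The $J$-adic filtration.}
From now until the end of Subsection \ref{ss6.2} we assume (Hyp). Put $L=H/J$ and let $\pi:H\to L$ be the projection. By Larson and Radford \cite{LR1,LR2}, $S^2=\id$ on $L$.

The graded Hopf algebra $\gr H=\bigoplus_rJ^r/J^{r+1}$ is generated by its components of degrees $0$ and $1$. It projects onto $L$, and multiplication
\[
(\gr H)^{\co L}\otimes L\longrightarrow\gr H
\]
is bijective \cite{Rad}. Here $(\gr H)^{\co L}$ is the left coideal subalgebra of right coinvariants.

Let $R\subseteq H^*$ consist of the functionals which kill a power of $J$. It is a Hopf subalgebra of the finite dual of $H$, and $R^*$ is the completion $\widehat H=\varprojlim H/J^r$.

\subsection{The coinvariant part of the centre.}

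\begin{lemma}\label{l2.1}
Let $H'$ be a finite-dimensional quotient Hopf algebra of $H$. The coaction $\rho':H\to H\otimes H'$ extends uniquely to a comodule algebra structure on $Q$.
\end{lemma}
\begin{proof}
The map $h\otimes y\mapsto\rho'(h)(1\otimes y)$ is a bijection of $H\otimes H'$. So for $0\neq z\in Z$, left multiplication by $\rho'(z)$ is injective on $H\otimes H'$, and hence on the finite-dimensional $K$-algebra $Q\otimes H'$. Thus $\rho'(z)$ is a unit there, and $\rho'$ extends uniquely to an algebra map on $Q$. The comodule axioms follow from uniqueness.
\end{proof}

Let $\rho:Q\to Q\otimes L$, $q\mapsto q_{(0)}\otimes q_{(1)}$, be the extension of $(\id\otimes\pi)\D$, and set
\[
Z_0:=\{z\in Z\mid \rho(z)=z\otimes 1\}.
\]

\begin{lemma}\label{l2.2}
The algebra $Z_0$ is affine, and $H$ is a finite $Z_0$-module.
\end{lemma}
\begin{proof}
Let $z\in Z$, and let $\sum_{i=0}^ns_iT^i$, with $s_n=1$, be the minimal polynomial of $\rho(z)\in Q\otimes L$ over $K$. Put $\eta_i=\rho(s_i)-s_i\otimes1$. These elements commute with $\rho(Q)$. Apply $\rho\otimes\id$ and $\id\otimes\D$ to $\sum_i(s_i\otimes1)\rho(z)^i=0$ and subtract. By coassociativity,
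\[
\sum_{i<n}(\eta_i\otimes1)\,(\rho\otimes\id)(\rho(z)^i)=0 .
\]
Write $\rho(z)^i=\sum_jq_{ij}\otimes l_j$, where the $l_j$ form a basis of $L$. Then $\sum_{i<n}\eta_i\rho(q_{ij})=0$ for every $j$. Since $Q$ is central simple, every $K$-linear map $\lambda:Q\to K$ is a sum of maps $q\mapsto q'qq''$. Hence $\sum_{i<n}\eta_i\rho(\lambda(q_{ij}))=0$. The elements $\rho(z)^i$, $i<n$, are $K$-linearly independent. So for a given $i_0<n$ there are $K$-linear maps $\lambda_j$ with $\sum_j\lambda_j(q_{ij})=\delta_{i,i_0}$ for all $i<n$. This gives $\eta_{i_0}=0$, and thus every $s_i$ is coinvariant.

The element $\rho(z)\in H\otimes L$ is integral over $Z$, so $s_i$ lies in the integral closure of $Z$. As $Z$ has finite codimension in its integral closure, some nonconstant monic polynomial over $\k$ sends $s_i$ into $Z$, and hence into $Z_0$. So $s_i$ is integral over $Z_0$. Applying $\id\otimes\e$ gives $\sum_is_iz^i=0$, so $z$ is integral over $Z_0$. Therefore the affine algebra $Z$ is a finite $Z_0$-module, and $Z_0$ is affine by the Artin--Tate lemma.
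\end{proof}

Fix $0\neq t\in Z_0$ with $\e(t)=0$. It is transcendental over $\k$, the algebra $Q$ is finite-dimensional over $\k(t)$, and $Q=\k(t)H$. Coinvariance gives $\pi(t)=0$, so $t^rH\subseteq J^r$ and
\begin{equation}\label{eq2.3}
\dim H/J^r\leq r\,\dim H/tH\qquad(r\geq1).
\end{equation}

\section{Leading terms of the centre}

\subsection{The spaces $U$ and $E$.}
For $z\in Z_0$ put
\[
\nu(z):=\D(z)-z\otimes1\in H\otimes J,
\]
and let $U\subseteq J$ be the smallest subspace with $\nu(Z_0)\subseteq H\otimes U$. Applying $\e\otimes\id$ shows that $Z_0\subseteq\k+U$. In particular $U\neq0$.

If an element $\sum y\otimes y'$ of $H\otimes H$ commutes with $\D(H)$, then for all $h\in H$
\begin{equation}\label{eq3.1}
\sum y\otimes(h\la y')=\sum S(h_1)h_2y\otimes h_3y'S(h_4)=\sum(y\ra h)\otimes y' .
\end{equation}
This applies to $\nu(z)$, so $H\la U\subseteq U$. Coassociativity gives $(\id\otimes\D)\nu(z)=\nu(z)\otimes1+(\D\otimes\id)\nu(z)$. Hence there is a map $\delta:U\to H\otimes U$ with
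\begin{equation}\label{eq3.2}
\D(u)=u\otimes1+\delta(u),\qquad(\id\otimes\delta)\nu(z)=(\D\otimes\id)\nu(z).
\end{equation}

By (Hyp) there is a largest $d\geq1$ with $U\subseteq J^d$. Let $E\neq0$ be the image of $U$ in $J^d/J^{d+1}\subseteq\gr H$, and let $x_1,\dots,x_e$ be a basis of $E$. In $\gr H$ we have
\begin{equation}\label{eq3.3}
\D(x_i)=x_i\otimes1+\sum_jc_{ij}\otimes x_j,\qquad l\la x_j=\sum_k\varphi_{kj}(l)x_k\quad(l\in L),
\end{equation}
where $\varphi_{kj}\in L^*$, $c_{ij}\in L$ and $\D(c_{ik})=\sum_jc_{ij}\otimes c_{jk}$.

Let $\sigma(z)\in H\otimes E$ be the image of $\nu(z)$. We have
\[
\nu(zz')=(z\otimes1)\nu(z')+(z'\otimes1)\nu(z)+\nu(z)\nu(z'),
\]
and the last term lies in $H\otimes J^{d+1}$. So $z\mapsto\sigma(z)$ is a derivation. Every $z\in Z_0$ is separably algebraic over $\k(t)$, and therefore
\begin{equation}\label{eq3.4}
\sigma(z)\in\operatorname{Frac}(Z_0)\cdot\sigma(t)\qquad\text{in }Q\otimes E.
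\end{equation}
Write
\[
\sigma:=\sigma(t)=\sum_ia_i\otimes x_i .
\]
By \eqref{eq3.4} and the minimality of $U$, the elements $a_i\in H$ are linearly independent over $\k$.

In the algebra $Q\otimes\gr H$ the element $\sigma$ commutes with $\rho(H)$, and hence with $\rho(Q)$. From \eqref{eq3.2} we get
\begin{equation}\label{eq3.5}
(\id\otimes\D)\sigma=\sigma\otimes1+(\rho\otimes\id)\sigma,\qquad\text{that is,}\quad\rho(a_j)=\sum_ia_i\otimes c_{ij}.
\end{equation}
From \eqref{eq3.1} we get $a_k\ra h=\sum_j\varphi_{kj}(\pi h)a_j$. By \eqref{eq2.1} this gives
\begin{equation}\label{eq3.6}
a_kh=\sum_j\varphi_{kj}(h_{(1)})\,h_{(0)}a_j\qquad(h\in H).
\end{equation}

\subsection{The square of the antipode.}

\begin{lemma}\label{l3.1}
In $\gr H$ we have $S^2(x)=x$ for all $x\in E$.
\end{lemma}
\begin{proof}
By \eqref{eq3.3}, $S(x_i)=-\sum_jS(c_{ij})x_j$. Therefore
\[
S^2(x_i)=\sum_jS(c_{ij})\la x_j=\sum_k\theta_{ki}x_k,\qquad\theta_{ki}:=\sum_j\varphi_{kj}(Sc_{ij}).
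\]
Let $\Tr:Q\to\k(t)$ be the trace of the left regular representation over $\k(t)$. The form $\Tr(qq')$ is symmetric, and it is nondegenerate because $Q$ is simple of characteristic $0$.

\emph{Claim: $\Tr(q_{(0)})\otimes q_{(1)}=\Tr(q)\otimes1$ for all $q\in Q$.}

\emph{Proof of the claim.} The map $\rho$ is $\k(t)$-linear. Choose a $\k(t)$-basis $\{q_p\}$ of $Q$ and write $\rho(q_p)=\sum_rq_r\otimes v_{rp}$ with $v_{rp}\in\k(t)\otimes L$. Let $M(q)$ be the matrix of left multiplication by $q$. Since $\rho$ is multiplicative, the matrix $M(q_{(0)})q_{(1)}$ equals $(v_{rp})\,M(q)\,(Sv_{rp})$. Its trace is
\[
\sum_{r,p}M(q)_{rp}\sum_sv_{sr}S(v_{ps})=\sum_rM(q)_{rr},
\]
because $S^2=\id$ on $L$ implies $l_2S(l_1)=\e(l)1$. The claim follows.

Let $h\in H$. By \eqref{eq3.5}, $h_{(0)}a_j\otimes h_{(1)}=\sum_i\rho(ha_i)(1\otimes Sc_{ij})$. The claim gives
\[
\Tr(h_{(0)}a_j)\otimes h_{(1)}=\sum_i\Tr(ha_i)\otimes Sc_{ij}.
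\]
Apply $\varphi_{kj}$, sum over $j$ and use \eqref{eq3.6}. The result is $\Tr(a_kh)=\sum_i\theta_{ki}\Tr(ha_i)$. As $Q=\k(t)H$, nondegeneracy gives $a_k=\sum_i\theta_{ki}a_i$. So $(\theta_{ki})$ is the identity matrix.
\end{proof}

\subsection{The dimension of $E$.}
Let $B=\bigoplus_nB_n$, with $B_n=E^n$, be the subalgebra of $(\gr H)^{\co L}$ generated by $E$, and put $D=BL$. By \eqref{eq3.3} and \eqref{eq2.1}, $D$ is a Hopf subalgebra of $\gr H$ and $B_nL=LB_n$. Multiplication $B_n\otimes L\to B_nL$ is bijective, and by counting dimensions so is $L\otimes B_n\to LB_n$. Thus $D$ is free of finite rank over $B$ on both sides. By Lemma \ref{l3.1}, $S^2=\id$ on $D$.

\begin{lemma}\label{l3.2}
Left multiplication by $\sigma$ is injective on $Q\otimes B$.
\end{lemma}
\begin{proof}
In $Q\otimes D\otimes D$ put $\sigma'=\sigma\otimes1$ and $\sigma''=(\rho\otimes\id)\sigma$. These elements commute, since $\sigma$ commutes with $\rho(Q)$. By \eqref{eq3.5}, $(\id\otimes\D)\sigma=\sigma'+\sigma''$.

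\emph{Claim: If $\sigma^r\neq0$, and $y\in Q\otimes D$ satisfies $(\sigma'')^r(y\otimes1)=0$, then $y=0$.}

\emph{Proof of the claim.} Write $\sigma^r=\sum_jp_j\otimes b_j$, where the $b_j$ form a basis of $B_r$. Let $W\neq0$ be the span of the $p_j\in H$. The assumption on $y$ says that $\rho(W)y=0$. As $\sigma^r$ commutes with $\rho(H)$, the computation \eqref{eq3.1} shows that $W\ra H\subseteq W$. By \eqref{eq2.1}, $HW$ is a nonzero ideal of $H$. Hence $1\in QW$, and $y=0$. This proves the claim.

We show by induction that $\sigma^r\neq0$ for all $r$. The component of $(\id\otimes\D)(\sigma^{r+1})=(\sigma'+\sigma'')^{r+1}$ whose last factor lies in $B_r$ is $(r+1)(\sigma'')^r(\sigma\otimes1)$. If $\sigma^r\neq0$, this is nonzero by the claim.

Now let $y\in Q\otimes B_n$ with $\sigma y=0$, and put $Y=(\id\otimes\D)y$. The last factor of $Y$ lies in $B_0\oplus\dots\oplus B_n$, and the component with last factor in $B_0$ is $y\otimes1$. From $(\sigma'+\sigma'')Y=0$ we obtain
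\[
(\sigma'')^{n+1}Y=(-\sigma')^{n+1}Y .
\]
Comparing the components with last factor in $B_{n+1}$ gives $(\sigma'')^{n+1}(y\otimes1)=0$. So $y=0$ by the claim.
\end{proof}

\begin{proposition}\label{p3.3}
$\dim E=1$.
\end{proposition}
\begin{proof}
By Lemma \ref{l3.2} the sequence $\dim B_n$ is nondecreasing. By \eqref{eq2.3} its partial sums grow at most linearly. So it is eventually constant.

Put $B_K=K\otimes B$ and $D_K=K\otimes D$. The right $B_K$-module $Q\otimes B$ is free. Hence
\[
X=(Q\otimes B)/\sigma(Q\otimes B)
\]
is a nonzero right $B_K$-module of projective dimension at most one, and $\dim_KX<\infty$. The $D_K$-module $X'=X\otimes_{B_K}D_K$ has the same three properties.

The Hopf $K$-algebra $D_K$ is involutory. So coevaluation and evaluation give module maps $K\to X'\otimes_K(X')^*\to K$ with composite $\dim_KX'\neq0$. The tensor product of a projective module with any module is projective. Therefore the trivial module $K$ has projective dimension at most one over $D_K$, and so also over $B_K$. This means that the augmentation ideal of the connected graded algebra $B_K$ is projective. It is then free on a basis of $E$. So $\dim B_{n+1}=\dim E\cdot\dim B_n$ for all $n$, and $\dim E=1$.
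\end{proof}

We now write $E=\k x$ and $\sigma=a\otimes x$. By \eqref{eq3.3} there are a group-like element $g\in L$ and a character $\chi$ of $L$ with
\begin{equation}\label{eq3.7}
\D(x)=x\otimes1+g\otimes x,\qquad lx=x\,\Xi^l(l)\quad(l\in L),\qquad\chi(g)=1 .
\end{equation}
The last equality is Lemma \ref{l3.1}. We regard $\chi$ also as a character of $H$ and of $\gr H$. From now on $\Xi^l$, $\Xi^r$ and $\tau$ refer to this character. These automorphisms of $H$ preserve $J$ and induce the corresponding automorphisms of $\gr H$.

Fix $m\geq1$ with $g^m=1$ and $\chi^m=\e$. By \eqref{eq3.5} and \eqref{eq3.6},
\begin{equation}\label{eq3.8}
\rho(a)=a\otimes g,\qquad ah=\Xi^r(h)a\quad(h\in H).
\end{equation}
It follows that $a$ is a unit of $Q$, that $\Xi^r(a)=a$, and that $a^m\in Z_0$.

\section{Lifting the group-like element}

\subsection{The graded step.}

\begin{lemma}\label{l4.1}
For all $y\in\gr H$ we have $\tau(y)=gyg^{-1}$.
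\end{lemma}
\begin{proof}
Put $\kappa(y)=g\,\tau^{-1}(y)\,g^{-1}$. As $\tau(g)=g$, this is a graded Hopf algebra automorphism of finite order. Apply $\D$ to $lx=x\,\Xi^l(l)$ and compare the components in $L\otimes xL$. This gives $\Xi^r(l)g=g\,\Xi^l(l)$, so $\kappa$ fixes $L$. Since $\chi(g)=1$, it fixes $x$ too. Thus $\kappa$ is the identity on $D=\k[x]L$.

Let $Y$ be the space of right coinvariants in $J/J^2$. Then $L$ and $Y$ generate $\gr H$, and $\D(y)\in y\otimes1+L\otimes Y$ for $y\in Y$. Suppose that $\kappa\neq\id$. Then $\kappa$ has a nonzero eigenspace $Y_\lambda\subseteq Y$ with $\lambda\neq1$. Put $M=DY_\lambda D$. As $\kappa$ acts on $M$ by $\lambda$, we have $M\cap D=0$. Also $\D(M)\subseteq(M\otimes D)\oplus(D\otimes M)$. The two components $\D_r$ and $\D_l$ of $\D$ make $M$ a Hopf bimodule over $D$.

Take $0\neq y\in Y_\lambda$ and define
\[
y^{(0)}=y,\qquad y^{(j+1)}=x\,y^{(j)}-g\,y^{(j)}g^{-1}x .
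\]
By induction $\D_r(y^{(j)})=y^{(j)}\otimes1$. Let $\beta_j$ be the component of $\D_l(y^{(j)})$ in $D\otimes J/J^2$. Then $0\neq\beta_0\in L\otimes Y_\lambda$, and
\[
\beta_{j+1}=(x\otimes1)\beta_j-(g\otimes g)\,\beta_j\,(g^{-1}x\otimes g^{-1}).
\]
Since $\Xi^r(y)=y$, we have $g\,\Xi^l(y)g^{-1}=\kappa(y)=\lambda y$. So \eqref{eq3.7} and \eqref{eq2.2} give
\[
(g\otimes g)\,\beta_0\,(g^{-1}x\otimes g^{-1})=(x\otimes1)\,\D_l\bigl(g\,\Xi^l(y)g^{-1}\bigr)=\lambda(x\otimes1)\beta_0 .
\]
As $gx=xg$, we obtain $\beta_j=(1-\lambda)^j(x^j\otimes1)\beta_0\neq0$.

So the $y^{(j)}$ are nonzero right coinvariants of $M$, of distinct degrees $jd+1$. By the fundamental theorem of Hopf modules \cite[Theorem 1.9.4]{Mo}, the elements $y^{(j)}x^i$ are linearly independent. Those with $i+j\leq r$ have degree at most $rd+1$, and there are more than $r^2/2$ of them. For large $r$ this contradicts \eqref{eq2.3}.
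\end{proof}

\subsection{The completion.}

\begin{lemma}\label{l4.2}
There is an element $\gamma\in\widehat H$ lifting $g$ such that $\gamma^m=1$ and $\gamma h\gamma^{-1}=\tau(h)$ for all $h\in\widehat H$. Moreover $\D(\gamma)=\gamma\otimes\gamma$ in the completed tensor product, that is, $\gamma$ is a character of $R$.
\end{lemma}
\begin{proof}
By averaging, choose a lift $y\in H$ of $g$ which is fixed by $\tau$. Then $y^m\in1+J$. Put $\gamma=y\,(y^m)^{-1/m}$, using the binomial series. Then $\gamma^m=1$ and $\tau(\gamma)=\gamma$. So the automorphism $h\mapsto\gamma^{-1}\tau(h)\gamma$ has finite order. By Lemma \ref{l4.1} it is unipotent on each $H/J^r$. Hence it is the identity.

Conjugation by $\gamma\otimes\gamma$ is $\tau\otimes\tau$, which fixes $\D(\gamma)$. So $\D(\gamma)(\gamma\otimes\gamma)^{-1}$ has finite order. Its image in $L\otimes L$ is $1$, so it is unipotent in each $H/J^r\otimes H/J^r$. Hence it equals $1$.
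\end{proof}

\subsection{The coaction on $U$.}
Put $I=HU$. Since $H\la U\subseteq U$, we have $I=UH$ by \eqref{eq2.1}. By \eqref{eq3.2}, $I$ is a Hopf ideal. It is nonzero, so it has finite codimension. Choose $N$ with $I+J^N=I+J^r$ for all $r\geq N$. Since $\D(J^{2N})\subseteq J^N\otimes H+H\otimes J^N$, this is a Hopf ideal. Let
\[
\pi':H\longrightarrow H':=H/(I+J^N)
\]
be the projection. The ideal $\pi'(J)$ is nilpotent, and the dual of $H'$ is
\[
R_0:=\{f\in R\mid f(I)=0\}.
\]
Let $\gamma'\in H'$ be the image of $\gamma$. Define $\phi:U\to\k$ by requiring that $u$ has image $\phi(u)x$ in $E$.

\begin{lemma}\label{l4.3}
For all $u\in U$ we have $(\pi'\otimes\phi)\delta(u)=\phi(u)\gamma'$.
\end{lemma}
\begin{proof}
Let $\rho':Q\to Q\otimes H'$ be the coaction of Lemma \ref{l2.1}. The elements of $Z_0$ are $\rho'$-coinvariant, because $\nu(Z_0)\subseteq H\otimes I$. By \eqref{eq3.8}, Lemma \ref{l4.2} and \eqref{eq2.2}, for $h\in H$,
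\[
(a\otimes\gamma')\rho'(h)=\bigl(\Xi^r(h_1)\otimes\pi'\tau(h_2)\bigr)(a\otimes\gamma')=\rho'(\Xi^rh)\,(a\otimes\gamma').
\]
Taking $h=a$, we see that the units $a\otimes\gamma'$ and $\rho'(a)$ commute. Both have $m$th power $a^m\otimes1$, and they agree modulo the nilpotent ideal $Q\otimes\pi'(J)$. So their ratio is unipotent of finite order, and $\rho'(a)=a\otimes\gamma'$.

For $z\in Z_0$ put $a_z=(\id\otimes\phi)\nu(z)$. By \eqref{eq3.4}, $a_z\in\operatorname{Frac}(Z_0)\,a$, so $\rho'(a_z)=a_z\otimes\gamma'$. Now \eqref{eq3.2} gives
\[
\bigl(\id\otimes(\pi'\otimes\phi)\delta\bigr)\nu(z)=\rho'(a_z)=(\id\otimes\phi)\nu(z)\otimes\gamma' .
\]
The lemma follows from the minimality of $U$.
\end{proof}

\section{An Ore extension in the finite dual}

\subsection{The Hopf algebra $P$.}
The rule $xl\mapsto\e(l)$ defines a linear functional on $xL\subseteq J^d/J^{d+1}$. Extend it to a functional $w$ on $H/J^{d+1}$. Then $w\in R$, and by \eqref{eq3.7}
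\begin{equation}\label{eq5.1}
w(huh')=\chi(h)\phi(u)\e(h')\qquad(h,h'\in H,\ u\in U).
\end{equation}
In particular $w(I^2)=0$. Put $P_j=\sum_{i\leq j}w^iR_0$ and $P=\bigcup_jP_j$.

\begin{lemma}\label{l5.1}
With this notation the following hold.
\begin{itemize}
\item[(1)] $\D(w)-w\otimes\e-\chi\otimes w\in R_0\otimes R_0$.
\item[(2)] For $f\in R_0$ define $\alpha(f)\in R_0$ by $\alpha(f)(h)=f(\gamma h)$. Then $\partial(f):=fw-w\,\alpha(f)$ lies in $R_0$.
\item[(3)] For $f\in R_0$, $u_1,\dots,u_j\in U$ and $h\in H$,
\[
(w^jf)(u_1\cdots u_jh)=j!\,\phi(u_1)\cdots\phi(u_j)f(h).
\]
In particular $P_j$ kills $I^{j+1}$.
\end{itemize}
\end{lemma}
\begin{proof}
(1) By \eqref{eq5.1} this element of $R\otimes R$ vanishes on $I\otimes H+H\otimes I$.

(2) Write $\delta(u)=u'\otimes u''$, so that $\D(uh)=uh_1\otimes h_2+u'h_1\otimes u''h_2$. Then $(wf)(uh)=\phi(u)f(h)$. By Lemma \ref{l4.3},
\[
(fw)(uh)=f(u'h)\phi(u'')=\phi(u)f(\gamma h).
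\]
So $fw-w\,\alpha(f)$ vanishes on $I=UH$.

(3) We use induction on $j$. The functional $p=w^{j-1}f$ kills $I^j=U^jH$. Expand
\[
\D(u_1\cdots u_jh)=(u_1\otimes1+\delta(u_1))\cdots(u_j\otimes1+\delta(u_j))\,\D(h)
\]
and apply $w\otimes p$. The term with no factor $u_i\otimes1$ is killed by $p$. The terms with two or more such factors are killed by $w$. By \eqref{eq5.1}, the term whose only such factor is $u_i\otimes1$ contributes
\[
\phi(u_i)\,p\bigl(\Xi^l(u_1)\cdots\Xi^l(u_{i-1})\,u_{i+1}\cdots u_jh\bigr).
\]
Here $\Xi^l(u)=\chi(u')u''$ lies in $U$, and $\phi(\Xi^lu)=\chi(g)\phi(u)=\phi(u)$. So each of these $j$ terms equals $(j-1)!\,\phi(u_1)\cdots\phi(u_j)f(h)$.
\end{proof}

\begin{proposition}\label{p5.2}
The space $P=\bigoplus_jw^jR_0$ is a Hopf subalgebra of $R$, and $\D(P_j)\subseteq\sum_iP_i\otimes P_{j-i}$. As an algebra, $P$ is generated by $R_0$ and $w$ subject only to the relations
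\begin{equation}\label{eq5.2}
fw=w\,\alpha(f)+\partial(f)\qquad(f\in R_0).
\end{equation}
The natural algebra map $H\to P^*$ is injective.
\end{proposition}
\begin{proof}
By Lemma \ref{l5.1}(2), $P_iP_j\subseteq P_{i+j}$. Part (1) of the lemma then gives the statement on $\D(P_j)$, and it gives $S(w)\in-\chi^{-1}w+R_0$. So $P$ is a Hopf subalgebra. By part (3), the $w^j$ form a basis of $P$ as a right $R_0$-module. They also span the algebra defined by \eqref{eq5.2} as a right $R_0$-module, so that algebra is $P$.

The kernel of $H\to P^*$ is an ideal. It has infinite codimension because $\dim P=\infty$. By Subsection \ref{ss2.1} it is zero.
\end{proof}

We identify $H$ with a subalgebra of $P^*$. We write $\gamma$ also for its restriction to $P$, which is a group-like element of the finite dual $P^\circ$.

\subsection{A commutative Hopf subalgebra.}

\begin{lemma}\label{l5.3}
There is an element $\xi\in P^\circ$ with the following properties.
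\begin{itemize}
\item[(1)] $\D(\xi)=\xi\otimes1+\gamma\otimes\xi$ and $\gamma\xi=\xi\gamma$.
\item[(2)] The subalgebra
\[
\widehat A:=\{\lambda\in P^*\mid\lambda(pf)=\lambda(p)f(1)\ \text{for all }p\in P,\ f\in R_0\}
\]
is the power series ring $\k[[\xi]]$, and it contains $U$.
\end{itemize}
\end{lemma}
\begin{proof}
Consider the assignment
\[
f\mapsto\begin{pmatrix}f(\gamma)&0\\0&f(1)\end{pmatrix}\quad(f\in R_0),\qquad
w\mapsto\begin{pmatrix}w(\gamma)&1\\0&w(1)\end{pmatrix}.
\]
It respects \eqref{eq5.2}. On the diagonal this holds because $\gamma$ and $1$ are characters of $P$. In the upper right corner the relation reads $f(\gamma)=\alpha(f)(1)$, which is true. So we get a representation of $P$. Its upper right entry $\xi$ satisfies
\begin{equation}\label{eq5.3}
\D(\xi)=\xi\otimes1+\gamma\otimes\xi,\qquad\xi(R_0)=0,\qquad\xi(w)=1,
\end{equation}
and these conditions determine $\xi$.

Choose $u\in U$ with $\phi(u)=1$. By Lemma \ref{l5.1}(3), $\xi$ and $u$ agree on $P_1$, and both vanish on $P_0$. Since $P_1$ is a subcoalgebra,
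\[
(\gamma\xi\gamma^{-1})(w)=w(\gamma u\gamma^{-1})=\chi(g)=1 .
\]
So $\gamma\xi\gamma^{-1}$ satisfies \eqref{eq5.3}, and it equals $\xi$. This proves (1).

The space $\widehat A$ is a subalgebra because $R_0$ is a subcoalgebra. It contains $\xi$ by \eqref{eq5.3}, and it contains $U$ by \eqref{eq3.2}. An element of $\widehat A$ is determined by its values on the $w^j$. The formula for $\D(P_j)$ shows that $\xi^j$ vanishes on $P_{j-1}$ and agrees with $u^j$ on $P_j$. Thus $\xi^j(w^j)=j!\neq0$. So each power series in $\xi$ is a finite sum on each element of $P$, and every element of $\widehat A$ is such a series in exactly one way.
\end{proof}

\begin{proposition}\label{p5.4}
The space $U$ lies in a commutative Hopf subalgebra $C$ of $H$. The subalgebra $A$ generated by $U$ is a domain. If $g=1$, then $C$ can be chosen to be a domain.
\end{proposition}
\begin{proof}
By Lemma \ref{l5.3}(1), $\gamma$ and $\xi$ generate a commutative Hopf subalgebra $F$ of $P^\circ$. So $\mathfrak a:=F^\perp$ is a Hopf ideal of $P$, and $P/\mathfrak a$ is cocommutative. Put
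\[
C=\{h\in H\mid p(h)=0\ \text{for all }p\in\mathfrak a\}.
\]
This is an $S$-stable subalgebra, because $\mathfrak a$ is an $S$-stable coideal. For $h\in C$ the element $\D(h)$ is killed by $\mathfrak a\otimes P+P\otimes\mathfrak a$. Since $P$ separates the elements of $H$, we get $\D(h)\in C\otimes C$. For $p\in P$ we have $\D(p)-\D^{\mathrm{op}}(p)\in\mathfrak a\otimes P+P\otimes\mathfrak a$. So $p(hh'-h'h)=0$ for $h,h'\in C$, and $C$ is commutative.

Power series in $\xi$ vanish on $\mathfrak a$. By Lemma \ref{l5.3}(2) it follows that $U\subseteq C$, and that $A\subseteq\k[[\xi]]$ is a domain.

If $g=1$, then $\gamma$ is unipotent of finite order in each $H/J^r$, so $\gamma=1$. Then $F\subseteq\widehat A$, so $\mathfrak a$ contains all the elements $pf-f(1)p$ with $p\in P$, $f\in R_0$. Hence $C\subseteq\widehat A$ is a domain.
\end{proof}

\section{Main result and consequences}

\subsection{Main result.}

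\begin{theorem}\label{t6.1}
Let $H$ be a prime affine Hopf algebra of GK-dimension one which satisfies \emph{(Hyp)}.
\begin{itemize}
\item[(1)] $H$ is a finite module, on both sides, over a commutative Hopf subalgebra isomorphic to one of the following:
\begin{itemize}
\item[(a)] $\OO(\mathbb G_a\rtimes\mu_s)=\k[x,y]/(y^s-1)$ for some $s\geq1$, where $y$ is group-like and $\D(x)=x\otimes1+y\otimes x$;
\item[(b)] $\OO(\mathbb G_m)=\k[x^{\pm1}]$;
\item[(c)] $\OO(O_2)$, where $O_2=\mathbb G_m\rtimes\mathbb Z_2$ is the orthogonal group.
\end{itemize}
\item[(2)] $H$ has a left coideal subalgebra $A$ which is stable under the left adjoint action and is isomorphic, as an algebra, to $\k[x]$ or $\k[x^{\pm1}]$. The algebra $H$ is free of finite rank over $A$ on both sides, $\overline H=H/HA^+$ is a finite-dimensional Hopf algebra, and $A=H^{\co\overline H}$.
\end{itemize}
\end{theorem}
\begin{proof}
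Let $A\subseteq C$ be as in Proposition \ref{p5.4}. Since $Z_0\subseteq\k+U\subseteq A$, Lemma \ref{l2.2} shows that $H$ is a finite module over $A$ and over $C$, and that both algebras are affine of Krull dimension one. So $C=\OO(G)$ for an affine algebraic group $G$ of dimension one. Its identity component $G^0$ is $\mathbb G_a$ or $\mathbb G_m$.

(1) We may replace $G$ by its quotient by a finite normal subgroup. Let $G_1$ be the centralizer of $G^0$, and let $n=[G_1:G^0]$. Since $G^0$ is central in $G_1$, the map $y\mapsto y^n$ is a homomorphism $G_1\to G^0$, namely the transfer. It is surjective, and its kernel is finite and normal in $G$. After dividing by this kernel, $G^0$ is its own centralizer, so $G/G^0$ embeds in $\operatorname{Aut}(G^0)$.

If $G^0=\mathbb G_a$, then $G/G^0$ is a group $\mu_s$ of roots of unity. The extension splits because $\mathbb G_a$ is uniquely divisible. This is case (a). If $G^0=\mathbb G_m$, then either $G=\mathbb G_m$, or $G$ is generated by $\mathbb G_m$ and an element which inverts $\mathbb G_m$ and has square $\pm1$. In the second case $G/\{\pm1\}\cong O_2$.

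(2) We return to the group $G$ with $C=\OO(G)$. By \eqref{eq3.2} and the inclusion $H\la U\subseteq U$, the algebra $A$ is a left coideal subalgebra stable under $\la$. We have $HA^+=I$, which is a Hopf ideal of finite codimension.

As $\D(A)\subseteq C\otimes A$, the group $G$ acts on the irreducible curve $\Spec A$. The equivariant map $G\to\Spec A$ is finite and dominant, hence surjective. So the action is transitive, and by irreducibility $G^0$ acts transitively too. Thus $\Spec A$ is the quotient of $G^0$ by a finite subgroup, and $A\cong\k[x]$ or $\k[x^{\pm1}]$.

Since $A$ is a domain which is integral over $Z_0$, every nonzero element of $A$ divides a nonzero central element. So $H$ is torsion-free, and hence free, over the principal ideal domain $A$ on both sides. Faithful flatness gives $A=H^{\co\overline H}$ \cite[Theorem 1]{Ta}.
\end{proof}

\subsection{Consequences.}\label{ss6.2}

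\begin{corollary}\label{c6.2}
Assume \emph{(Hyp)}. If the group-like element $g\in H/J$ of \eqref{eq3.7} equals $1$, then $A$ is a normal Hopf subalgebra, and Liu's conjecture holds for $H$ as stated.
\end{corollary}
\begin{proof}
By Proposition \ref{p5.4} we may take $G$ connected, and hence commutative. Then $A$ is the coordinate algebra of a quotient group of $G$. So it is a Hopf subalgebra. It is stable under the left adjoint action, and by applying $S$ it is stable under the right one.
\end{proof}

\begin{corollary}\label{c6.3}
Assume \emph{(Hyp)}, and suppose that the coradical of $H$ is finite-dimensional. Then $H$ contains a group-like element $y$ and a transcendental element $x$ with $\D(x)=x\otimes1+y\otimes x$ and $xy=yx$, such that $H$ is a finite $\k[x]$-module.
\end{corollary}
\begin{proof}
The Hopf algebras in cases (b) and (c) of Theorem \ref{t6.1} are cosemisimple and infinite-dimensional. So case (a) occurs.
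\end{proof}

\subsection{The hypothesis.}
We no longer assume (Hyp). Call two simple $H$-modules \emph{linked} if one has a nonsplit extension by the other. A \emph{block} is a class of the equivalence relation generated by linking, and the \emph{principal block} is the block of the trivial module. Linked modules have the same central character, so blocks are finite.

\begin{proposition}\label{p6.4}
A prime affine Hopf algebra $H$ of GK-dimension one satisfies \emph{(Hyp)} in each of the following cases.
\begin{itemize}
\item[(1)] $H$ satisfies \emph{(Hyp1)} and \emph{(Hyp2)}. This includes all regular $H$.
\item[(2)] $H=\bigoplus_{n\geq0}H(n)$ is a graded Hopf algebra, and $H(0)$ is finite-dimensional and semisimple.
\item[(3)] There is a finite union $\mathcal S$ of blocks, including the principal block, such that the tensor product of any two members of $\mathcal S$ is a direct sum of members of $\mathcal S$.
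\item[(4)] All simple modules in the principal block are $1$-dimensional.
\end{itemize}
\end{proposition}
\begin{proof}
(1) The character in (Hyp1) generates a cyclic group $\Gamma$ of characters. Let $J$ be the kernel of the Hopf algebra surjection $H\to\k^\Gamma$, and let $H_0$ be its algebra of right coinvariants. By \cite[Subsection 2.2]{Liu}, $H$ is strongly graded by the dual group of $\Gamma$, and the identity component $H_0$ is a commutative domain. So $H_0$ is noetherian, and $H$ is a projective $H_0$-module of rank $|\Gamma|$. The maximal ideal $\mathfrak m=H_0^+$ is stable under $\la$, so $H\mathfrak m=\mathfrak mH$. This ideal lies in $J$ and has codimension $|\Gamma|$, so it equals $J$. Hence $J^r=\mathfrak m^rH$, and Krull's intersection theorem applies. Regular $H$ satisfy (Hyp1) and (Hyp2) by \cite[Theorem 7.1]{LWZ}; see \cite[Subsection 1.2]{Liu}.

(2) Take $J=\bigoplus_{n\geq1}H(n)$.

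(3) Let $J$ be the intersection of the annihilators of the members of $\mathcal S$. Then $H/J$ is a finite-dimensional semisimple quotient bialgebra, so $J$ is a Hopf ideal \cite{Ni}. Take $0\neq z\in Z$ with $\e(z)=0$. The left module $H/z^rH$ has the trivial module as a composition factor at least $r$ times. Since $\mathcal S$ is a union of blocks, all these factors occur in a direct summand which is killed by a power of $J$. This summand is cyclic and has dimension at least $r$. So $\bigcap_rJ^r$ has infinite codimension, and it is zero.

(4) Tensoring with a character permutes the blocks. If the character lies in the principal block, then it preserves that block. So (3) applies with $\mathcal S$ the principal block.
\end{proof}

Case (2) contains the prime algebras $\Lambda(n)$ of \cite[Subsection 7.4]{Liu}. So Theorem \ref{t6.1} covers all the prime Hopf algebras of GK-dimension one constructed in \cite{BZ,WLD,Liu}.

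If $H$ fits into a sequence \eqref{eq1.1}, then $J=HA^+$ is a Hopf ideal of finite codimension whose powers intersect in zero. So the only part of (Hyp) that is not necessary for the conjecture is the semisimplicity of $H/J$. We used it only in Lemma \ref{l3.1} and Proposition \ref{p3.3}, and we have not been able to remove it.

\begin{question}
Is every prime affine Hopf algebra of GK-dimension one a finite module over a commutative Hopf subalgebra?
\end{question}

\begin{thebibliography}{99}

\bibitem{AAH} N. Andruskiewitsch, I. Angiono, I. Heckenberger, On finite GK-dimensional Nichols algebras over abelian groups, arXiv:1606.02521.

\bibitem{AS} N. Andruskiewitsch, G. Sanmarco, Finite GK-dimensional pre-Nichols algebras of quantum linear spaces and of Cartan type, arXiv:2002.11087.

\bibitem{ACS} I. Angiono, E. Campagnolo, G. Sanmarco, Finite GK-dimensional pre-Nichols algebras of super and standard type, arXiv:2009.04863.

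\bibitem{BC} K. A. Brown, M. Couto, Affine commutative-by-finite Hopf algebras, arXiv:1907.10527.

\bibitem{BZ} K. A. Brown, J. J. Zhang, Prime regular Hopf algebras of GK-dimension one, Proc. London Math. Soc. (3) 101 (2010), 260--302.

\bibitem{BZ2} K. A. Brown, J. J. Zhang, Survey on Hopf algebras of GK-dimension 1 and 2, arXiv:2003.14251.

\bibitem{Et} P. Etingof, Galois bimodules and integrality of PI comodule algebras over invariants, J. Noncommut. Geom. 9 (2015), 567--602.

\bibitem{LR1} R. G. Larson, D. E. Radford, Finite-dimensional cosemisimple Hopf algebras in characteristic 0 are semisimple, J. Algebra 117 (1988), 267--289.

\bibitem{LR2} R. G. Larson, D. E. Radford, Semisimple cosemisimple Hopf algebras, Amer. J. Math. 110 (1988), 187--195.

\bibitem{Li} V. Linchenko, Nilpotent subsets of Hopf module algebras, in: Groups, Rings, Lie and Hopf Algebras, Kluwer, Dordrecht, 2003, 121--127.

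\bibitem{Liu} G. Liu, A classification result on prime Hopf algebras of GK-dimension one, arXiv:1804.08973.

\bibitem{LWZ} D.-M. Lu, Q.-S. Wu, J. J. Zhang, Homological integral of Hopf algebras, Trans. Amer. Math. Soc. 359 (2007), 4945--4975.

\bibitem{Mo} S. Montgomery, Hopf Algebras and Their Actions on Rings, CBMS Regional Conference Series in Mathematics 82, Amer. Math. Soc., Providence, RI, 1993.

\bibitem{Ni} W. D. Nichols, Quotients of Hopf algebras, Comm. Algebra 6 (1978), 1789--1800.

\bibitem{Rad} D. E. Radford, The structure of Hopf algebras with a projection, J. Algebra 92 (1985), 322--347.

\bibitem{Ro} M. Rosso, Quantum groups and quantum shuffles, Invent. Math. 133 (1998), 399--416.

\bibitem{Sk} S. Skryabin, New results on the bijectivity of antipode of a Hopf algebra, J. Algebra 306 (2006), 622--633.

\bibitem{SW} L. W. Small, R. B. Warfield, Jr., Prime affine algebras of Gelfand--Kirillov dimension one, J. Algebra 91 (1984), 386--389.

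\bibitem{Ta} M. Takeuchi, Relative Hopf modules---equivalences and freeness criteria, J. Algebra 60 (1979), 452--471.

\bibitem{WLD} J. Wu, G. Liu, N. Ding, Classification of affine prime regular Hopf algebras of GK-dimension one, Adv. Math. 296 (2016), 1--54.

\bibitem{WZ} Q.-S. Wu, J. J. Zhang, Regularity of involutory PI Hopf algebras, J. Algebra 256 (2002), 599--610.

\end{thebibliography}
\end{document}
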